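# Schilling's rigged configuration bijection via interlacing sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schilling constructed two recursive bijections, from tuples of one-row tableaux and from tuples of one-column tableaux to rigged configurations, and proved that they preserve the statistics. We give one short proof of both theorems. A configuration is an interlacing array of numbers, and a tuple of tableaux is an array of sets that interlace in the same way. The bijection records the size of each set and its position between its two neighbours.

## 1. Introduction

### Previous results

Hatayama, Kirillov, Kuniba, Okado, Takagi and Yamada [5, 6] expressed the symmetric and antisymmetric $q$-supernomial coefficients as sums of products of $q$-binomial coefficients. Schilling [7] interpreted these sums as generating functions of rigged configurations. Her main result [7, Theorems 4.1 and 4.2] is that two insertion algorithms, one for rows and one for columns, are statistic-preserving bijections from multitableaux to rigged configurations.

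Hers is the only proof of the full statement that I know. It treats the two cases separately. For rows it gives a reverse algorithm, and for columns it leaves invertibility to the reader. In each case it then computes how both statistics change when a letter is inserted.

Three later works are close to ours.

- Descouens [4] describes the configuration produced by the row algorithm, without its riggings, by partial sums of a matrix. This description is also implicit in [7].
- Bhattacharya, Ratheesh and Viswanath [2, 3] give a non-recursive bijection from column strict fillings of a partition shape to partition overlaid patterns. They define it by counting triples of cells and invert it by choosing among candidate cells. They indicate a row analogue in the concluding remarks of [2]. For columns of weakly decreasing heights, Steps 1 and 2 below are a streamlined form of their argument.
- Basu and Bhattacharya [1, §4] use a one-letter count like the row case of Step 2, for a different, recursively defined statistic.

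### What is new

We prove a closed formula for the output of both of Schilling's algorithms, riggings included, with the components in any order. To my knowledge this formula for her maps is new. It gives a proof of her full theorem that is simpler in three respects.

1. **There is one argument instead of two.** Rows and columns are the values $0$ and $1$ of a parameter $\varepsilon$.
2. **No insertion has to be undone.** Bijectivity reduces to choosing a set between two nested sets.
3. **No increments of statistics are computed.** The two statistics count the same triples.

The set formulation also removes the preliminary results needed in [2]: the row-sorting lemma, the bounds on the triple counts, and the enumeration of candidate cells. Each becomes an immediate statement about the sizes of nested sets.

Section 2 recalls the definitions. The whole proof is Section 3, which uses no outside result.

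## 2. Definitions and statement

Fix $n\ge1$ and nonnegative integers $\mu_1,\dots,\mu_L$, in any order. For $i\ge1$ put $C_i=\{k:\mu_k\ge i\}$. Thus $(|C_1|,|C_2|,\dots)$ is the transpose $\mu^t$ of the partition with parts $\mu_k$. Set

$$\varepsilon=0\ \text{ for rows (symmetric case)},\qquad \varepsilon=1\ \text{ for columns (antisymmetric case)}.$$

### Multitableaux

A *multitableau* $T$ is an $L$-tuple of sequences $(t^k_1,\dots,t^k_{\mu_k})$, $1\le k\le L$, with entries in $\{1,\dots,n\}$ and

$$t^k_i\le t^k_{i+1}-\varepsilon .$$

We put $t_i^k=\infty$ for $i>\mu_k$. The *weight* of $T$ is $(\lambda_1,\dots,\lambda_n)$, where $\lambda_a$ is the number of entries equal to $a$.

Write $N[\,\cdots]$ for the number of triples $(k,l,i)$, with $1\le k,l\le L$ and $1\le i\le\mu_k$, that satisfy the conditions in brackets. The inversion number is

$$
\operatorname{inv}T=
\begin{cases}
N[\,k<l,\ t_i^l<t_i^k\,]+N[\,k>l,\ t_{i+1}^l<t_i^k\,]&(\varepsilon=0),\\[3pt]
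N[\,k<l,\ t_i^l<t_i^k<t_{i+1}^l\,]&(\varepsilon=1).
\end{cases}
\tag{1}
$$

This is the definition of [7, §3.2] written out for rows and columns; the appendix gives the translation.

### Rigged configurations

A *configuration* is an array of integers $\nu_i^a$, for $0\le a\le n$ and $i\ge1$, with

$$
\nu_i^0=0,\qquad \nu_i^n=|C_i|,\qquad
\nu_{i+1}^{a+\varepsilon}\le\nu_i^a\le\nu_i^{a+1}\quad(0\le a<n).
\tag{2}
$$

Equivalently, $\emptyset=\nu^0\subseteq\dots\subseteq\nu^n=\mu^t$ is a chain of partitions, whose steps are horizontal strips if $\varepsilon=1$. Its *weight* is given by $\lambda_a=|\nu^a|-|\nu^{a-1}|$. For $0\le a<n$ put

$$p_i^a=\nu_i^{a+1}-\nu_i^a,\qquad m_i^a=\nu_i^a-\nu_{i+1}^{a+\varepsilon}.$$

A *rigging* $J$ assigns to each such pair $(a,i)$ a multiset $J_i^a$ of $m_i^a$ integers in $[0,p_i^a]$, called *labels*. A label equal to $p_i^a$ is *singular*. Since (2) forces $m_i^0=0$, allowing $a=0$ adds nothing to the definition in [7].

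With $|J|$ the sum of all labels, the statistic is

$$
c(\nu,J)=|J|+(1-\varepsilon)\,\Phi(\nu),\qquad
\Phi(\nu)=\sum_{0\le a<n}\ \sum_{i\ge1}\nu_{i+1}^a\,p_i^a .
$$

### Schilling's algorithm

Start with the zero array and no labels. For $k=L,\dots,1$, and for each $k$ in the order $i=1,\dots,\mu_k$, insert the letter $t=t_i^k$ as follows.

- **(A1)** Increase $\nu_i^a$ by one, for $t\le a\le n$.
- **(A2)** Add a singular label to $J_i^a$, for $t\le a<n$.
- **(A3)** If $i>1$, remove a singular label from $J_{i-1}^a$, for $t-\varepsilon\le a<n$.

At the end, replace each label $j\in J_i^a$ by $p_i^a-j$. Call the result $\Psi(T)$. This is the map $\Psi$ of [7] when $\varepsilon=0$, and the map $\Psi'$ when $\varepsilon=1$.

**Theorem.** *The algorithm is well defined. The map $\Psi$ is a weight-preserving bijection from multitableaux to rigged configurations, and*

$$c(\Psi(T))=\operatorname{inv}T .$$

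*Explicitly, $\Psi(T)=(\nu,J)$, where $\nu_i^a=\#\{k:t_i^k\le a\}$ and $J_i^a$ has one label for each $l$ with $t_i^l\le a<t_{i+1}^l-\varepsilon$, namely*

$$\#\{k<l:\ t_i^k=a+1\}.$$

Restricted to a fixed weight, the first two sentences are Theorems 4.1 and 4.2 of [7].

## 3. Proof

Encode $T$ by the sets $S_i^a=\{k:t_i^k\le a\}$. They satisfy

$$
S_i^0=\emptyset,\qquad S_i^n=C_i,\qquad
S_{i+1}^{a+\varepsilon}\subseteq S_i^a\subseteq S_i^{a+1}\quad(0\le a<n).
\tag{3}
$$

Conversely, every array of sets satisfying (3) comes from exactly one multitableau. The boundary values and the right inclusions give the entries $t_i^k=\min\{a:k\in S_i^a\}$. The left inclusions then say that $t_i^k\le t_{i+1}^k-\varepsilon$.

**Condition (3) is condition (2) with sets in place of numbers.** Accordingly, put

$$P_i^a=S_i^{a+1}\setminus S_i^a,\qquad M_i^a=S_i^a\setminus S_{i+1}^{a+\varepsilon},$$

and define $\Theta(T)=(\nu,J)$ by

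$$
\nu_i^a=|S_i^a|,\qquad
J_i^a=\text{the multiset of the numbers }\ \#\{k\in P_i^a:k<l\},\quad l\in M_i^a .
\tag{4}
$$

This is the formula in the theorem. Since $|P_i^a|=p_i^a$ and $|M_i^a|=m_i^a$, it is a rigged configuration, and it has the same weight as $T$.

### Step 1. $\Theta$ is a bijection

Split a set of $m+p$ integers as $M\sqcup P$, with $M$ occupying positions $r_1<\dots<r_m$ in increasing order. The labels given by the rule in (4) are then

$$r_1-1\le r_2-2\le\dots\le r_m-m .$$

So each multiset of $m$ integers in $[0,p]$ comes from exactly one splitting.

Given $(\nu,J)$, we solve (3) and (4) for the sets. We must take $S_i^n=C_i$, and $S_i^a=\emptyset$ for $i>\max_k\mu_k$. Treat the remaining pairs $(a,i)$ by decreasing $a$, and for fixed $a$ by decreasing $i$.

On reaching $(a,i)$, the sets $A=S_{i+1}^{a+\varepsilon}$ and $B=S_i^{a+1}$ are known and have the sizes prescribed by $\nu$. They are nested: the inclusions already secured give $A\subseteq S_{i+1}^{a+1+\varepsilon}\subseteq B$ if $a<n-1$, and $A\subseteq C_{i+1}\subseteq C_i=B$ if $a=n-1$. Hence

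$$|B\setminus A|=m_i^a+p_i^a .$$

Choosing $S_i^a$ between $A$ and $B$ means splitting $B\setminus A$ as $M_i^a\sqcup P_i^a$. Exactly one splitting yields $J_i^a$, and it gives $|S_i^a|=|A|+m_i^a=\nu_i^a$. In particular, the sets obtained for $a=0$ are empty. Thus $(\nu,J)$ has exactly one preimage.

### Step 2. $\Theta$ preserves the statistic

For $i\le\mu_k$, the index $k$ lies in $P_i^a$ for exactly one $a$, namely $a=t_i^k-1$. For this $a$,

$$l\in S_i^a\iff t_i^l<t_i^k,\qquad\quad l\in S_{i+1}^{a+\varepsilon}\iff t_{i+1}^l-\varepsilon<t_i^k .$$

Summing the labels in (4) therefore gives

$$|J|=N[\,k<l,\ t_i^l<t_i^k\le t_{i+1}^l-\varepsilon\,].\tag{5}$$

For $\varepsilon=1$ this is $\operatorname{inv}T$.

For $\varepsilon=0$ we also have

$$\Phi(\nu)=\sum_{a,i}|S_{i+1}^a|\,|P_i^a|=N[\,t_{i+1}^l<t_i^k\,].\tag{6}$$

Rows weakly increase, so no triple in (6) has $k=l$. The triples with $k>l$ form the second term of (1). The triples with $k<l$, together with those in (5), form the first term, split according to whether $t_i^k>t_{i+1}^l$ or $t_i^k\le t_{i+1}^l$. Hence $|J|+\Phi(\nu)=\operatorname{inv}T$.

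### Step 3. The algorithm computes $\Theta$

At any moment, the letters inserted so far form a multitableau of smaller shape, with its own sets $S,P,M$. We claim that the state of the algorithm is then given by (4) with the inequality reversed. That is, $\nu_i^a=|S_i^a|$, and each $l\in M_i^a$ carries the label

$$\#\{h\in P_i^a:h>l\}.\tag{7}$$

This holds at the start. Inserting $t=t_i^k$ adds $k$ to $S_i^a$ for $t\le a\le n$, which is (A1). The only changes to the sets $M$ are these:

- $k$ enters $M_i^a$ for $t\le a<n$;
- if $i>1$, then $k$ leaves $M_{i-1}^a$ for $t-\varepsilon\le a<n$. It did belong to these sets, because $t_{i-1}^k\le t-\varepsilon$.

Only the index $k$ moves, and no smaller index has been inserted yet. So $k$ is never counted in (7), and every surviving label keeps its value. For the same reason, a label carried by $k$ counts all of the corresponding set $P$, so it is singular.

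The two changes above are therefore exactly (A2) and (A3), and the labels that (A3) must remove exist. This proves the claim and shows that the algorithm is well defined.

Finally, $M_i^a$ and $P_i^a$ are disjoint, so the replacement $j\mapsto p_i^a-j$ turns (7) into (4). Thus $\Psi=\Theta$, and the theorem follows from Steps 1 and 2. $\qquad\blacksquare$

## 4. An example and two remarks

**Example.** Take the three rows $T=(23,\ 11,\ 134)$ of [7, Example 4.1], with $n=4$. The sets $S_i^a$ are:

| | $a=1$ | $a=2$ | $a=3$ | $a=4$ |
|---|---|---|---|---|
| $i=1$ | $\{2,3\}$ | $\{1,2,3\}$ | $\{1,2,3\}$ | $\{1,2,3\}$ |
| $i=2$ | $\{2\}$ | $\{2\}$ | $\{1,2,3\}$ | $\{1,2,3\}$ |
| $i=3$ | $\emptyset$ | $\emptyset$ | $\emptyset$ | $\{3\}$ |

Their sizes give $\nu^1=(2,1)$, $\nu^2=(3,1)$ and $\nu^3=(3,3)$. The sets $P$ and $M$ are both nonempty in only two places:

$$P_1^1=\{1\},\ M_1^1=\{3\}\qquad\text{and}\qquad P_2^2=\{1,3\},\ M_2^2=\{2\}.$$

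Each gives the label $1$, and all other labels are $0$. Since $\Phi(\nu)=1$, we get $c=3=\operatorname{inv}T$. This is the rigged configuration obtained in [7] by seven insertions.

**Ribbon tableaux.** The passage to ribbons is the same as in [7]. For a shape with empty $L$-core, the Stanton–White map [9] is a weight-preserving bijection from $L$-ribbon tableaux to tuples of tableaux on the $L$-quotient. By [8], it sends cospin to $\operatorname{inv}$. When the quotient consists of rows, or of columns, composing with $\Psi$ gives a bijection from ribbon tableaux to rigged configurations that sends cospin to $c$.

**Partition overlaid patterns.** Let $\varepsilon=1$ and $\mu_1\ge\dots\ge\mu_L$. In our notation, the map $\psi_{\mathrm{inv}}$ of [2, 3] sends $T$ to the pattern $\nu$, overlaid at $(a,i)$ with the partition whose parts are $\#\{l\in M_i^a:l>k\}$ for $k\in P_i^a$. These parts and the labels in (4) are the row lengths and column lengths of the same Ferrers diagram,

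$$\{(k,l)\in P_i^a\times M_i^a:\ k<l\}.$$

So the theorem also shows that $\psi_{\mathrm{inv}}$ is Schilling's $\Psi'$, up to transposing each overlay.

## Appendix. The definition of inversions

In [7, §3.2], a cell has $\operatorname{diag}=\text{column}-\text{row}$, and $\operatorname{pos}$ is the index of its component. Equal entries are standardized in the lexicographic order of $(\operatorname{diag},\operatorname{pos})$. A pair of cells $(u,v)$ is an inversion if the following three conditions hold.

1. Either $\operatorname{diag}u=\operatorname{diag}v$ and $\operatorname{pos}u<\operatorname{pos}v$, or $\operatorname{diag}u=\operatorname{diag}v-1$ and $\operatorname{pos}u>\operatorname{pos}v$.
2. $\operatorname{row}u\le\operatorname{row}v$.
3. After standardization, $T(v)<T(u)<T(v^{\uparrow})$. Here $v^{\uparrow}$ is the next cell in the column of $v$, with value $\infty$ if it is absent.

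For rows, condition 2 is automatic and $v^\uparrow$ is absent. For columns, condition 2 excludes the second alternative of condition 1, and $v^\uparrow$, if present, precedes $u$ in the lexicographic order. In both cases $u$ precedes $v$.

A tie therefore always violates condition 3, so that condition can be read on the original entries. Taking $u$ to be the $i$-th cell of component $k$, and $v$ a cell of component $l$, gives (1).

## References

1. T. Basu and A. Bhattacharya, *Recursive statistics for the monomial expansions of $q$-Whittaker and Hall–Littlewood functions*, arXiv:2612.00326.
2. A. Bhattacharya, T. V. Ratheesh and S. Viswanath, *Monomial expansions for $q$-Whittaker and modified Hall–Littlewood polynomials*, arXiv:2311.07904.
3. A. Bhattacharya, T. V. Ratheesh and S. Viswanath, *$q$-Whittaker polynomials: bases, branching and direct limits*, arXiv:2412.00116.
4. F. Descouens, *Ribbon tableaux, ribbon rigged configurations and Hall–Littlewood functions at roots of unity*, arXiv:math/0701221.
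5. G. Hatayama, A. N. Kirillov, A. Kuniba, M. Okado, T. Takagi and Y. Yamada, *Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths*, Nuclear Phys. B 536 (1999), 575–616.
6. A. N. Kirillov, *New combinatorial formula for modified Hall–Littlewood polynomials*, Contemp. Math. 254 (2000), 283–333.
7. A. Schilling, *$q$-Supernomial coefficients: from riggings to ribbons*, in *MathPhys Odyssey 2001*, Birkhäuser, 2002; arXiv:math/0107214.
8. A. Schilling, M. Shimozono and D. E. White, *Branching formula for $q$-Littlewood–Richardson coefficients*, Adv. in Appl. Math. 30 (2003), 258–272.
9. D. W. Stanton and D. E. White, *A Schensted algorithm for rim hook tableaux*, J. Combin. Theory Ser. A 40 (1985), 211–247.
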